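\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Leb}{\mathscr L}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
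\numberwithin{equation}{section}

\title{\textbf{Failure and validity of the curvature-dimension condition\\ in sub-Finsler manifolds with arbitrary norms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magnabosco and Rossi showed that the $\cd(K,N)$ condition, with $N<\infty$, fails in smooth strongly convex sub-Finsler manifolds of nowhere maximal rank and, recently, in all non-abelian sub-Finsler Carnot groups with a Haar measure. We prove that, whatever the norm, a sub-Finsler manifold satisfying $\cd(K,N)$ has maximal rank almost everywhere. For $N<\infty$ this holds for every Radon measure of full support. It also holds for $N=\infty$ if the measure has a positive density, or has full support and is locally doubling. Under mild regularity assumptions on the norm and on the measure, we show that the rank is maximal everywhere, as in sub-Riemannian geometry. Finally, we show that this stronger conclusion is false for general norms: a Grushin space of large dimension, with a suitable $C^1$ norm and the Lebesgue measure, satisfies $\cd(0,N)$ for some finite $N$.
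\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how far a sub-Finsler manifold can be from a Finsler one if it satisfies the curvature-dimension condition. We show that the distribution must be the whole tangent space outside a negligible set, and that this set need not be empty.

\subsection{The curvature-dimension condition in sub-Riemannian geometry}

The $\cd(K,N)$ condition of Sturm \cite{Stu06} and Lott--Villani \cite{LV09} encodes a lower Ricci bound $K$ and an upper dimension bound $N$ through the convexity of an entropy along Wasserstein geodesics. On smooth Finsler manifolds it amounts to a bound on the weighted Ricci curvature \cite{Oht09}.

Consider now an $n$-dimensional manifold $M$ with a bracket-generating distribution of rank $r(z)$ at $z\in M$, and set
\[
\Z:=\{z\in M: r(z)<n\}.
\]
For sub-Riemannian distances and smooth positive measures, Juillet \cite{Jui21} disproved $\cd(K,N)$ when $\Z=M$. Almost-Riemannian structures were treated in \cite{MR23a}. Rizzi and Stefani \cite{RS23} then showed that even $\cd(K,\infty)$ forces $\Z=\emptyset$. For $N<\infty$, Navarro and Pan \cite{NP25} reached the same conclusion for every Radon measure of full support. The last two proofs use infinitesimal Hilbertianity, which is not available for general norms.

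\subsection{Sub-Finsler manifolds and Carnot groups}

Magnabosco and Rossi \cite[Thm.~1.5]{MR23b} disproved $\cd(K,N)$, for $N<\infty$, on complete sub-Finsler manifolds with $\Z=M$, a smooth strongly convex norm and a smooth positive measure.\footnote{We refer to the preprint of July 2023. In \cite{MR26} the result is quoted for analytic norms.} They conjectured that no assumption on the norm is needed in non-abelian Carnot groups \cite[Conj.~1.3]{MR23b}. This was confirmed for the first Heisenberg group in \cite{BMRT24}, and a blow-up argument extended the result to three-dimensional contact manifolds \cite{MR24}. The strongest result known to us is \cite[Thm.~1.1]{MR26}: a non-abelian sub-Finsler Carnot group with a Haar measure is not $\cd(K,N)$ for any finite $N$.

Together with the sub-Riemannian results, this suggests the following question.

\begin{question}\label{q}
On a sub-Finsler manifold with an arbitrary norm and a smooth positive measure, does $\cd(K,N)$, for some $N\in(1,\infty]$, imply that $\Z=\emptyset$?
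\end{question}

\subsection{Main results}

Our first theorem gives a positive answer up to a negligible set, for a much larger class of measures.

\begin{theorem}\label{thm:ae}
Let $M$ be a complete sub-Finsler manifold with an arbitrary norm, and let $\m$ be a Radon measure on $M$. Assume that $(M,\di,\m)$ satisfies $\cd(K,N)$ for some $K\in\R$ and $N\in(1,\infty]$.
\begin{enumerate}
\item[(i)] The absolutely continuous part of $\m$ gives zero mass to $\Z$.
\item[(ii)] If $\m$ has full support, and either $N<\infty$ or $\m$ is locally doubling, then $\Z$ is negligible both for the Lebesgue measure and for $\m$.
\end{enumerate}
\end{theorem}

Since $\Z$ is the whole space in a non-abelian Carnot group, we obtain the following extension of \cite[Thm.~1.1]{MR26}.

\begin{corollary}
Let $G$ be a non-abelian sub-Finsler Carnot group with a Radon measure $\m$. If $\m$ is not singular with respect to the Haar measure, then $\cd(K,\infty)$ fails for every $K$. If $\m$ has full support, then $\cd(K,N)$ fails for every $K$ and every $N<\infty$.
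\end{corollary}

For sufficiently regular norms, including all those of \cite[Thm.~1.5]{MR23b}, a single point of $\Z$ is an obstruction.

\begin{theorem}\label{thm:point}
Let $M$ be a complete sub-Finsler manifold with $\Z\neq\emptyset$, and let $\m$ have a continuous positive density in charts. Assume that the norm is either strongly convex and $C^1$, or strictly convex and $C^{1,1}$. Then $(M,\di,\m)$ does not satisfy $\cd(K,\infty)$ for any $K\in\R$.
\end{theorem}

The proofs do not rely on the theorem of \cite{MR26}, but share two ideas with that paper: the reduction to corank one by a quotient, and a rescaling in coordinates that move along a straight line. In \cite{MR26} a limit transport problem is identified, through the fine theory of $BV$ functions, and then solved. We avoid both steps. We move half of a measure along a horizontal flow and the other half along a nearby flow, which lowers the entropy by a definite amount. A rough bound on the cost shows that, in the limit, the entropy cannot decrease at a positive initial rate along any optimal plan. This contradicts convexity. The two flows are selected using only Alexandrov's theorem and a discrete Stokes formula.

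Our last result shows that the answer to Question~\ref{q} is negative.

\begin{theorem}\label{thm:ex}
On $\R^m\times\R\ni(x,y)$ consider the Grushin vector fields
\[
\partial_{x_1},\dots,\partial_{x_m},\quad x_1\partial_y,\dots,x_m\partial_y,
\]
and the $C^1$ norm on $\R^m\times\R^m$ whose dual norm is given by
\begin{equation}\label{eq:norm}
\|(p,q)\|_*^2=\max_{\nu\geq0}\frac{|p|^2+\nu^2|q|^2+\nu|p\wedge q|}{1+\nu^4/2}.
\end{equation}
If $m$ is large enough, then $(\R^{m+1},\di,\Leb^{m+1})$ satisfies $\cd(0,N)$ for some $N<\infty$, although $\Z=\{x=0\}$ is not empty.
\end{theorem}

Thus the theorems of \cite{RS23,NP25} do not extend to sub-Finsler geometry. Moreover, ``negligible'' cannot be replaced by ``empty'' in Theorem~\ref{thm:ae}, and $C^1$ regularity alone is not enough in Theorem~\ref{thm:point}. In the example, each of $m-2$ transverse directions contributes positive curvature, and together they outweigh a negative term independent of $m$. This use of a large dimension is familiar from the warped products of Pan and Wei \cite{PW22}. The Grushin-type $\cd$ spaces of \cite{PW22,RS23} have a boundary where the density vanishes, and those of \cite{NP25} are not sub-Riemannian. Here there is no boundary, the vector fields are polynomial and the density is constant.

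Two matters are left open. We do not treat singular non-doubling measures when $N=\infty$; the case of arbitrary measures with $N=\infty$ is also left open in \cite{NP25}. We also do not decide whether the Brunn--Minkowski inequality, which is disproved in the setting of \cite{MR23b}, fails for all norms when $\Z=M$.

\subsection*{Structure of the paper}

Section~\ref{sec:prel} collects definitions and known facts. Section~\ref{sec:hom} gives a criterion for the failure of $\cd(0,\infty)$ in homogeneous structures. We apply it in Section~\ref{sec:fail} to prove Theorems~\ref{thm:ae} and~\ref{thm:point}. Section~\ref{sec:ex}, which is independent of the previous two, contains the proof of Theorem~\ref{thm:ex}.

\section{Preliminaries}\label{sec:prel}

We write $|\cdot|$ and $\cdot$ for the Euclidean norm and scalar product. The positive constants $c,C$ may change from line to line.

\subsection{The $\cd(K,N)$ condition}

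All our metric spaces are proper and geodesic. An \emph{optimal plan} from $\mu_0$ to $\mu_1$ is a probability measure on constant-speed minimizing curves $\gamma:[0,1]\to\mathsf X$ such that the law of $(\gamma_0,\gamma_1)$ is a $W_2$-optimal coupling of $\mu_0$ and $\mu_1$. We write $\mu_t$ for the law of $\gamma_t$, and $\E$ for the expectation under the plan. The entropy is $\Ent(\mu)=\int\rho\log\rho\,d\m$ if $\mu=\rho\m$, and $+\infty$ otherwise.

\begin{definition}
The space $(\mathsf X,\di,\m)$ satisfies $\cd(K,\infty)$ if any two compactly supported probability measures of finite entropy are joined by an optimal plan with
\[
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1),\qquad t\in[0,1].
\]
It satisfies $\cd(0,N)$ if any two compactly supported, absolutely continuous probability measures are joined by an optimal plan with $\mu_t=\rho_t\m$ and
\begin{equation}\label{eq:renyi}
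\int\rho_t^{1-1/N'}d\m\geq(1-t)\int\rho_0^{1-1/N'}d\m+t\int\rho_1^{1-1/N'}d\m,\qquad t\in[0,1],\ N'\geq N.
\end{equation}
\end{definition}

Dropping the compactness of the supports gives equivalent definitions. About the general $\cd(K,N)$ condition we need only the following facts \cite{Stu06,Vil09,GMS15}. It implies $\cd(K,\infty)$. If $N<\infty$ and $\m$ has full support, then $\m$ is locally doubling. Finally, if $(\mathsf X,\di,\m)$ is $\cd(K,\infty)$, then every proper pointed measured Gromov--Hausdorff limit of $(\mathsf X,\di/\varepsilon_j,c_j\m,o)$, with $\varepsilon_j\to0$ and $c_j>0$, is $\cd(0,\infty)$.

We also use three standard properties of the entropy.
\begin{enumerate}
\item[(E1)] It is weakly lower semicontinuous along sequences supported in a fixed compact set. For $\m=\Leb^n$, a uniform bound on a moment of some positive order suffices.
\item[(E2)] $\Ent(\mu)\geq\int\log\rho\,d\mu$ for every probability density $\rho$.
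\item[(E3)] $\Ent(\frac{\mu+\mu'}2)\leq\frac12\Ent(\mu)+\frac12\Ent(\mu')-\frac18\|\mu-\mu'\|_{L^1}^2$, by Pinsker's inequality.
\end{enumerate}

\subsection{Norms on $\R^k$ and their slices}

A norm $\|\cdot\|$ is \emph{strictly} (or \emph{strongly}) \emph{convex} if its square is, and its regularity is understood away from the origin. It is strictly convex if and only if its dual norm is $C^1$. Put
\[
H(h):=\tfrac12\|h\|_*^2,\qquad e_h(u):=\tfrac12\|u\|^2+H(h)-h\cdot u .
\]
The \emph{excess} $e_h$ is convex and non-negative, and vanishes exactly on $\partial H(h)$. For $\kappa>0$ we define the \emph{slice} $\Sigma=\Sigma(h,\kappa):=\{e_h\leq\kappa\}$ and the symmetric convex body $W:=\Sigma-\Sigma$. Let $|\cdot|_W$ be the norm with unit ball $W$. If $v\in\partial H(h)$, then
\begin{equation}\label{eq:slice}
|u-v|_W\leq1+e_h(u)/\kappa\qquad\text{for all }u\in\R^k.
\end{equation}
Indeed, if $e_h(u)>\kappa$, then $v+\frac{\kappa}{e_h(u)}(u-v)\in\Sigma$ by convexity.

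By Alexandrov's theorem, almost every $h_0$ is an \emph{Alexandrov point} of $H$. This means that there are $v_0\in\R^k$ and a symmetric matrix $B\geq0$ such that, as $q\to0$,
\begin{equation}\label{eq:alex}
H(h_0+q)=H(h_0)+q\cdot v_0+\tfrac12q\cdot Bq+o(|q|^2),\qquad\sup_{v\in\partial H(h_0+q)}|v-v_0-Bq|=o(|q|).
\end{equation}

\begin{lemma}\label{lem:alex}
Let $h_0$ be an Alexandrov point. There is a compact subset $\mathcal K$ of the range of $B$ such that, for each fixed $q$, the slice $\Sigma(h_0+sq,s^2)$ lies in an $o(s)$-neighbourhood of $v_0+s(Bq+\mathcal K)$ as $s\to0^+$.
\end{lemma}

\begin{proof}
The set $\mathcal K:=\{w:q'\cdot w\leq1+\frac12q'\cdot Bq'\text{ for all }q'\}$ is compact and orthogonal to $\ker B$. Let $h=h_0+sq$ and $u=v_0+s(Bq+w)\in\Sigma(h,s^2)$. Since $e_{h+sq'}(u)\geq0$, we have
\[
s\,q'\cdot u\leq H(h+sq')-H(h)+s^2 .
\]
By \eqref{eq:alex}, this gives $q'\cdot w\leq1+\frac12q'\cdot Bq'+o(1)$ for each $q'$, uniformly in $u$. Hence $w$ stays bounded and its limit points belong to $\mathcal K$.
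\end{proof}

\subsection{Sub-Finsler structures and their tangents}

As in \cite{MR23b}, a sub-Finsler structure on a connected $n$-manifold $M$ without boundary consists of smooth bracket-generating vector fields $X_1,\dots,X_k$ and a norm on $\R^k$. We set $X_u:=\sum_iu_iX_i$ and $r(z):=\dim\{X_u(z):u\in\R^k\}$. A curve has \emph{control} $u$ if $\dot\gamma_t=X_{u_t}(\gamma_t)$ for a.e.\ $t$. The distance $\di$ is the infimum of $\int\|u_t\|\,dt$ over the curves joining two points. To each geodesic we assign, measurably, a control whose norm equals its speed: for instance, the control of least Euclidean length among those of least norm.

A structure on $\R^n$ is \emph{homogeneous} if there are integer weights
\[
1=w_1=\dots=w_r<w_{r+1}\leq\dots\leq w_n
\]
such that the $i$-th component of each $X_u$ is a polynomial, homogeneous of degree $w_i-1$ under the dilations $\delta_\varepsilon(z)=(\varepsilon^{w_i}z_i)_i$. This component depends only on $z_1,\dots,z_{i-1}$. Hence the flows of the $X_u$ are complete and preserve $\Leb^n$. Moreover $\di$ is proper and $r=r(0)$.

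\begin{theorem}[\cite{Bel96,ALN23}, see also {\cite[Secs.~3--4]{MR24}}]\label{thm:tan}
Around each $o\in M$ there are coordinates and weights such that $\varepsilon(\delta_{1/\varepsilon})_*X_i$ converges locally uniformly, as $\varepsilon\to0$, to a homogeneous structure $\hat X_i$ with $r=r(o)$. The distances $\varepsilon^{-1}\di(\delta_\varepsilon\cdot,\delta_\varepsilon\cdot)$ converge locally uniformly to the distance $\hat\di$ defined by the $\hat X_i$ and the same norm, and $(\R^n,\hat\di)$ is the metric tangent at $o$. For $o$ in an open dense set, it is isometric to a sub-Finsler Carnot group of dimension $n$ whose first layer has dimension $r(o)$.
\end{theorem}

By the ball-box theorem, $\Leb^n(B(o,\varepsilon))$ is comparable to $\varepsilon^{\sum w_i}$ as $\varepsilon\to0$. Therefore the differentiation theorem for Radon measures with respect to $\Leb^n$ holds along $\di$-balls, as it does with respect to any locally doubling measure \cite[Sec.~3.4]{HKST15}.

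\section{Entropy convexity in homogeneous structures}\label{sec:hom}

In this section the reference measure is always the Lebesgue measure.

\subsection{Reduction to one vertical coordinate}

Consider a homogeneous structure with $r<n$. Its first $r+1$ components define a homogeneous structure on $\R^r\times\R\ni(x,y)$, which we call its \emph{model}. It has the form
\begin{equation}\label{eq:model}
X_u(x,y)=\big(Au,\,P(x,u)\big),
\end{equation}
where $A:\R^k\to\R^r$ is linear and onto, and $P$ is linear in $u$ and a homogeneous polynomial of degree $d\geq1$ in $x$. The next lemma is an analogue of \cite[Thm.~7.3]{MR26}, which concerns $\cd(0,N)$ in Carnot groups.

\begin{lemma}\label{lem:quot}
If a homogeneous structure with $r<n$ satisfies $\cd(0,\infty)$, then so does its model.
\end{lemma}

\begin{proof}
It suffices to show that the last coordinate can be discarded. The projection $\R^n\to\R^{n-1}$ is $1$-Lipschitz, and curves lift with the same control. The increment of $z_n$ along a lift does not depend on the initial value of $z_n$.

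Let $\mu_0,\mu_1$ be compactly supported in $\R^{n-1}$, with finite entropy. Lift an optimal plan between them, choosing the initial value of $z_n$ independently and uniformly in $[0,R]$. The resulting marginals $\tilde\mu_i$ have conditional densities at most $1/R$ on the fibres. Thus
\[
\Ent(\tilde\mu_i)\leq\Ent(\mu_i)-\log R,\qquad W_2(\tilde\mu_0,\tilde\mu_1)=W_2(\mu_0,\mu_1).
\]
By the second relation, the plan given by $\cd(0,\infty)$ in $\R^n$ projects to an optimal plan from $\mu_0$ to $\mu_1$, and the projection preserves the length of almost every curve. These lengths are therefore bounded independently of $R$. So $z_n$ stays in $[-C,R+C]$ with $C$ independent of $R$, and $\Ent(\tilde\mu_t)\geq\Ent(\mu_t)-\log(R+2C)$. It follows that
\[
\Ent(\mu_t)\leq(1-t)\Ent(\mu_0)+t\Ent(\mu_1)+\log(1+2C/R).
\]
The optimal plans from $\mu_0$ to $\mu_1$ form a compact set. We let $R\to\infty$ and use (E1).
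\end{proof}

\subsection{A criterion for the failure of $\cd(0,\infty)$}

Fix a model \eqref{eq:model}. A \emph{test triple} $(p,v,\kappa)$ consists of $p\in\R^r\setminus\{0\}$, $v\in\partial H(A^Tp)$ and $\kappa>0$. We associate with it
\[
e:=e_{A^Tp},\qquad\Sigma:=\Sigma(A^Tp,\kappa),\qquad W:=\Sigma-\Sigma,\qquad a:=Av.
\]
Since $p\cdot a=\|v\|^2>0$, there is a unique polynomial $\Psi(x)$ that vanishes on $p^\perp$ and satisfies $\partial_a\Psi=P(\cdot,v)$. It is homogeneous of degree $d+1$. Set
\[
Q(x,w):=X_w(y-\Psi)=P(x,w)-d_x\Psi(Aw),\qquad\alpha:=\max_{w\in W}|Q(a,w)|.
\]
Then $Q(x,v)=0$ and $Q(ta,w)=t^dQ(a,w)$. If $\alpha>0$, the \emph{defect} of the triple is the least $\eta\geq0$ such that
\begin{equation}\label{eq:defect}
|Q(ta+Aw',w)-Q(ta,w)|\leq\eta\,\alpha\,(1+|w'|_W)^d\,|w|_W\qquad\text{for }t\in[0,1],\ w,w'\in\R^k.
\end{equation}
If $\alpha=0$, the defect is $+\infty$.

\begin{prop}\label{prop:crit}
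A model with test triples of arbitrarily small defect does not satisfy $\cd(0,\infty)$.
\end{prop}

\begin{proof}
Take triples with $\eta_j\to0$, and choose $R_j\to\infty$ such that $\varepsilon_j:=\eta_j(1+R_j)^d\to0$. We often omit the index $j$, and we pass to subsequences freely.

\emph{Step 1: moving coordinates.} By John's theorem, there is a linear isomorphism $T$ of $\R^r$ such that $D_j:=T(R\,AW)$ has volume one and lies between two centred balls independent of $j$. We may assume that $D_j$ converges to a convex body $D$ of volume one. Define
\[
\Theta_t(x,y):=\Big(T(x-ta),\ \frac{y-\Psi(x)}\alpha\Big)=:(\xi,s).
\]
The Jacobian of $\Theta_t$ is a constant independent of $t$, so these maps shift all entropies by the same amount. Let $\sigma_0^j$ be the probability measure with density proportional to $e^{-|s|}$ on $D_j\times[-R,R]$, and put $\mu_0:=(\Theta_0^{-1})_\#\sigma_0^j$. Then $\sigma_0^j$ converges to the measure $\sigma_0$ with density $\frac12e^{-|s|}$ on $D\times\R$, and $\Ent(\sigma_0^j)\to-1-\log2$.

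Let $\gamma_t=(x_t,y_t)$ start in the support of $\mu_0$ and have control $u$. Put
\[
I:=\int_0^1|u_t-v|_W\,dt,\qquad(\xi_t,s_t):=\Theta_t(\gamma_t).
\]
We have $x_t-ta=Aw'_t$ with $|w'_t|_W\leq R+I$, and $\alpha\dot s_t=Q(x_t,u_t-v)$. Hence, by \eqref{eq:defect},
\begin{equation}\label{eq:motion}
\xi_t-\xi_0\in\frac IR\,D_j,\qquad\Big|s_t-s_0-\frac1\alpha\int_0^t\tau^d\,Q(a,u_\tau-v)\,d\tau\Big|\leq\varepsilon_j(1+I)^{d+1}.
\end{equation}

\emph{Step 2: a target of smaller entropy.} Choose $\bar u\in\Sigma$ with $|Q(a,\bar u-v)|\geq\alpha/2$. Let $\mu'$ and $\mu''$ be the images of $\mu_0$ under the time-one flows of $X_v$ and $X_{\bar u}$, and set $\mu_1:=\frac12(\mu'+\mu'')$. Both $\mu'$ and $\mu''$ have the same entropy as $\mu_0$, and $(\Theta_1)_\#\mu'=\sigma_0^j$. By \eqref{eq:motion} with $I\leq1$, the measures $(\Theta_1)_\#\mu''$ converge to a translate of $\sigma_0$ in the variable $s$, by an amount of modulus at least $\frac1{2(d+1)}$. Thus $\|\mu'-\mu''\|_{L^1}$ is bounded away from zero. By (E3), there is $c>0$ such that, for large $j$,
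\begin{equation}\label{eq:drop}
\Ent(\mu_1)\leq\Ent(\mu_0)-c.
\end{equation}

\emph{Step 3: the cost.} Assume $\cd(0,\infty)$, and take the optimal plan from $\mu_0$ to $\mu_1$ that it provides. By the definition of $\mu_1$, we have $W_2^2(\mu_0,\mu_1)\leq\frac12(\|v\|^2+\|\bar u\|^2)$ and $\E(x_1-x_0)=\frac12A(v+\bar u)$. Therefore
\[
\E\int_0^1e(u_t)\,dt=\tfrac12W_2^2(\mu_0,\mu_1)+H(A^Tp)-p\cdot\E(x_1-x_0)\leq\tfrac12\big(e(v)+e(\bar u)\big)\leq\kappa.
\]
By \eqref{eq:slice}, $\E I\leq2$. So we may assume that the measures $\E|u_t-v|_W\,dt$ converge weakly to a finite measure $\lambda$ on $[0,1]$.

\emph{Step 4: the initial slope.} Fix $t\in(0,1)$ and let $\sigma_t^j:=(\Theta_t)_\#\mu_t$. By \eqref{eq:motion} and $\E I\leq2$, these measures have bounded moments of order $1/(d+1)$. Let $\sigma_t$ be a weak limit. Convexity, \eqref{eq:drop} and (E1) give
\[
\Ent(\sigma_t)\leq-1-\log2-ct.
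\]
On the other hand, $I/R$ and $\varepsilon_j(1+I)^{d+1}$ tend to zero in probability, and $|Q(a,w)|\leq\alpha|w|_W$. So \eqref{eq:motion} shows that $\sigma_t$ is concentrated on $D\times\R$ and that
\[
\int|s|\,d\sigma_t\leq1+\int_{[0,t]}\tau^d\,d\lambda(\tau)\leq1+t\,\lambda((0,t]).
\]
Applying (E2) with the density of $\sigma_0$, we obtain $\Ent(\sigma_t)\geq-1-\log2-t\,\lambda((0,t])$. Thus $\lambda((0,t])\geq c$ for every $t\in(0,1)$. This is impossible, since $\lambda$ is finite and the intervals $(0,t]$ decrease to the empty set.
\end{proof}

\section{Failure of the $\cd(K,\infty)$ condition in sub-Finsler manifolds}\label{sec:fail}

\subsection{Carnot groups with a Haar measure}

\begin{prop}\label{prop:carnot}
A non-abelian sub-Finsler Carnot group with a Haar measure does not satisfy $\cd(0,\infty)$.
\end{prop}

\begin{proof}
In exponential coordinates the structure is homogeneous and $\Leb^n$ is a Haar measure. Its model has $k=r$, $A=\mathrm{id}$, $d=1$ and $P=\beta$, a non-zero skew-symmetric bilinear form. By Lemma~\ref{lem:quot} and Proposition~\ref{prop:crit}, it suffices to find triples of small defect.

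For a test triple, put $\tau(x):=(p\cdot x)/(p\cdot v)$. Then $\Psi(x)=\beta(x,v)\tau(x)$, and
\[
Q(x,w)=\beta(x,w)-\beta(w,v)\tau(x)-\beta(x,v)\tau(w).
\]
In particular $Q(v,w)=2\beta(v,w)$, and we obtain
\begin{equation}\label{eq:eta}
\alpha=2\max_W|\beta(v,\cdot)|,\qquad\eta\leq\frac1\alpha\max_{W\times W}|\beta|+\max_W|\tau|.
\end{equation}

The values of $\nabla H$ on any set of full measure span $\R^r$, since otherwise $H$ would be constant in some direction. Hence there is an Alexandrov point $p_0$, with data $v_0$ and $B$, such that $\beta(v_0,\cdot)\neq0$. We use triples with $p=p_0+sq$ and $\kappa=s^2$, where $s\to0^+$ and $q$ ranges over a fixed finite set. By Lemma~\ref{lem:alex},
\begin{equation}\label{eq:second}
\max_W|\tau|\to0,\qquad\max_{W\times W}|\beta|\leq\Big(4\max_{\mathcal K\times\mathcal K}|\beta|+o(1)\Big)s^2.
\end{equation}

Suppose first that $\beta(Bq_1,Bq_2)=0$ for all $q_1,q_2$, and take the triple $(p_0,v_0,s^2)$. Then $\max_{W\times W}|\beta|=o(s^2)$. The excess is locally Lipschitz and vanishes at $v_0$, so $W$ contains a centred ball of radius $cs^2$. Thus $\alpha\geq cs^2$, and $\eta\to0$.

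Otherwise, choose $q_1,q_2$ with $b:=\beta(Bq_1,Bq_2)>0$ and $q_i\cdot Bq_i\leq1$. Fix an integer $L\geq1$. Let $q^0,\dots,q^{4L}=q^0$ run through the boundary of the parallelogram with vertices $0$, $Lq_1$, $L(q_1+q_2)$, $Lq_2$, in steps $\pm q_1,\pm q_2$. Set $p^i:=p_0+sq^i$ and choose $v^i\in\partial H(p^i)$, with $v^{4L}=v^0$. By \eqref{eq:alex}, $v^i=v_0+sBq^i+o(s)$, and
\[
e_{p^i}(v^{i+1})=H(p^i)-H(p^{i+1})-(p^i-p^{i+1})\cdot v^{i+1}\leq\tfrac12s^2+o(s^2).
\]
So $v^{i+1}\in\Sigma(p^i,s^2)$ for small $s$. Since the polygon is closed,
\[
\sum_{i=0}^{4L-1}\beta(v^i,v^{i+1}-v^i)=\sum_{i=0}^{4L-1}\beta(v^i-v_0,v^{i+1}-v_0)=2L^2b\,s^2+o(s^2).
\]
Hence one of the triples $(p^i,v^i,s^2)$ has $\alpha\geq(Lb-o(1))s^2$. By \eqref{eq:eta} and \eqref{eq:second}, its defect is at most $C/L+o(1)$, with $C$ independent of $L$. As $L$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Rigidity of the reference measure}

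We next show that a doubling $\cd(0,\infty)$ measure is invariant along horizontal lines. The argument is in the spirit of the measure-preservation step of the splitting theorem \cite{Gig13}.

\begin{lemma}\label{lem:haar}
Let $G$ be a sub-Finsler Carnot group and $\m$ a doubling measure of full support. If $(G,\di,\m)$ satisfies $\cd(0,\infty)$, then $\m$ is a Haar measure.
\end{lemma}

\begin{proof}
Let $x:G\to\R^r$ be the projection onto the first layer, so that $\dot x_t=u_t$ along a curve with control $u$. Let $h$ be a differentiability point of $H$ with $\|h\|_*=1$, and put $v:=\nabla H(h)$. Denote by $\m_F$ the normalized restriction of $\m$ to a set $F$. Given a compact set $F$ of positive measure and a large $T$, define
\[
\mu_0:=\m_F,\qquad\mu_T:=\int\m_{B(g\exp(Tv),\,1/T)}\,d\mu_0(g).
\]
By doubling, these balls have measure at least $T^{-C}$. Hence $\Ent(\mu_T)\leq C\log T$. Also, $W_2(\mu_0,\mu_T)\leq T+1/T$.

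Parametrize on $[0,T]$ the plan given by $\cd(0,\infty)$. Its curves have speed bounded independently of $T$, and $h\cdot\E(x_T-x_0)\geq T-1/T$. Thus
\[
\E\int_0^Te_h(u_t)\,dt=\frac{W_2^2(\mu_0,\mu_T)}{2T}+\frac T2-h\cdot\E(x_T-x_0)\leq\frac3T.
\]
The excess $e_h$ vanishes only at $v$. So, for fixed $t>0$ and as $T\to\infty$, we have $\E\int_0^t|u_\tau-v|\,d\tau\to0$, and $\mu_t$ converges to the right translate $\bar\mu$ of $\mu_0$ by $\exp(tv)$. By (E2), (E1) and convexity,
\[
-\log\m(F\exp(tv))\leq\Ent(\bar\mu)\leq\lim_{T\to\infty}\Big[\Big(1-\frac tT\Big)\Ent(\mu_0)+\frac tT\,C\log T\Big]=-\log\m(F).
\]
Hence $\m(F\exp(tv))\geq\m(F)$ for all compact $F$. The same holds for $-v$, so $\m$ is invariant under right translation by $\exp(tv)$. These vectors $v$ span the first layer, so the elements $\exp(tv)$ generate $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}

Suppose that one of the conclusions fails. We first choose a point $o\in\Z$ and a tangent measure at $o$, in the coordinates of Theorem~\ref{thm:tan}.

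In case (i), write $\m=\rho\Leb^n+\m^s$ in a chart. Let $o$ be a Lebesgue density point of $\Z$ that is also a Lebesgue point of $\rho$, with $\rho(o)>0$, and at which $\m^s$ has zero density. The normalized blow-ups of $\m$ at $o$ converge to a positive multiple of $\Leb^n$.

In case (ii), $\m$ is locally doubling. Let $o$ be a density point of $\Z$ for $\Leb^n$ or for $\m$, whichever charges $\Z$. A subsequence of the normalized blow-ups of $\m$ converges to a doubling measure of full support.

In both cases $(\R^n,\hat\di)$ satisfies $\cd(0,\infty)$ with a doubling measure of full support. Moreover, for each non-empty bounded open set $U\subset\R^n$, the set $\delta_\varepsilon U$ fills a fixed proportion of a ball $B(o,C\varepsilon)$, for the measure used to choose $o$. So $\delta_\varepsilon U$ meets $\Z$ for small $\varepsilon$. Since having rank less than $n$ is a closed condition, the fields $\hat X_i$ have rank less than $n$ at every point.

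We now blow up this space again, at a point where its tangent is a Carnot group. This group is non-abelian, and it satisfies $\cd(0,\infty)$ with a doubling measure of full support. This contradicts Lemma~\ref{lem:haar} and Proposition~\ref{prop:carnot}.\qed

\subsection{Proof of Theorem~\ref{thm:point}}

Assume $\cd(K,\infty)$ and blow up at a point of $\Z$. Since the density is continuous and positive, the tangent satisfies $\cd(0,\infty)$ with the Lebesgue measure. By Lemma~\ref{lem:quot}, so does its model \eqref{eq:model}. If $P(\cdot,w)\equiv0$ for all $w\in\ker A$, the model has rank $r<r+1$ everywhere, which contradicts Theorem~\ref{thm:ae}. So there is $w_0\in\ker A$ with $P(\cdot,w_0)\not\equiv0$.

The function $H_0(p):=H(A^Tp)$ is half the squared dual of the quotient norm $a\mapsto\min\{\|u\|:Au=a\}$ on $\R^r$. By strict convexity of $\|\cdot\|$, the map $\nabla H_0$ is continuous, and it is onto. Hence $\{p:P(\nabla H_0(p),w_0)\neq0\}$ is open and non-empty. Fix an Alexandrov point $p$ of $H_0$ in this set, put $v:=\nabla H(A^Tp)$, and consider the triples $(p,v,\kappa)$ as $\kappa\to0$.

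Here $a=\nabla H_0(p)$ and $Q$ do not depend on $\kappa$, and $Q(a,w_0)=P(a,w_0)\neq0$. So $\alpha\geq c\iota$, where $\iota$ is the inradius of $W$. The set $A\Sigma$ lies in the slice of the quotient norm with parameters $(p,\kappa)$, so $\diam(AW)=O(\sqrt\kappa)$ by Lemma~\ref{lem:alex}. Finally,
\[
|Q(ta+\xi,w)-Q(ta,w)|\leq C|\xi|(1+|\xi|)^{d-1}|w|.
\]
These three estimates give
\[
\eta\leq C\,\frac{\sqrt\kappa\,\diam W}{\iota}.
\]
If the norm is strongly convex and $C^1$, then $c|w|^2\leq e(v+w)=o(|w|)$ as $w\to0$. Thus $\diam W=O(\sqrt\kappa)$ and $\iota/\kappa\to\infty$. If it is strictly convex and $C^{1,1}$, then $\diam W\to0$, while $e(v+w)=O(|w|^2)$ gives $\iota\geq c\sqrt\kappa$. In both cases $\eta\to0$, which contradicts Proposition~\ref{prop:crit}.\qed

\begin{remark}
Both proofs use the norm only through the tangent spaces. By \cite{ALN23}, they apply unchanged when the norm on $\R^k$ depends continuously on the point of $M$.
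\end{remark}

\section{Validity of the $\cd(0,N)$ condition in a sub-Finsler Grushin space}\label{sec:ex}

We prove Theorem~\ref{thm:ex} by approximating the Hamiltonian with smooth ones whose Jacobians have the required concavity. The notation of Sections~\ref{sec:hom} and~\ref{sec:fail} is no longer in use.

\subsection{The norm and the regularized Hamiltonians}

We have $|p\wedge q|=\max p\cdot Rq$, where $R$ ranges over the skew-symmetric matrices of operator norm at most one. So \eqref{eq:norm} is a finite-valued supremum of non-negative quadratic forms, which are positive definite for $\nu>0$. It is therefore the square of a norm. If $q\neq0$, the maximum is attained at some $\nu>0$, so a positive definite form touches \eqref{eq:norm} from below at $(p,q)$. On $\{q=0\}$ the function equals $|p|^2$. Hence it is not affine on any segment. This shows that $\|\cdot\|_*$ is strictly convex, and so $\|\cdot\|$ is $C^1$.

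Let $(p,\omega)$ be the momenta dual to $(x,y)$. The sub-Finsler Hamiltonian is $\HH=\frac12\|(p,\omega x)\|_*^2$. Given $\delta=(\delta_1,\delta_2)$ with positive entries, set
\[
\Omega:=\sqrt{\omega^2+\delta_1^2},\qquad\ell:=\sqrt{|x\wedge p|^2+\delta_2^2\Omega^2},\qquad a:=\frac1{1+\nu^4/2},
\]
\[
G:=\frac a2\big(|p|^2+\nu^2\Omega^2|x|^2+\nu\Omega\ell\big),\qquad\HH_\delta:=\max_{\nu\geq0}G.
\]
Then $\HH_\delta\geq\HH$, and $\HH_\delta\to\HH$ locally uniformly as $\delta\to0$. Since $\Omega\ell>0$, a maximizer $\nu$ is positive and solves
\begin{equation}\label{eq:nu}
2\HH_\delta\,\nu^3=\nu\Omega^2|x|^2+\tfrac12\Omega\ell .
\end{equation}
This equation has exactly one positive root. There $-\partial_\nu^2G=aD$, where $D:=6\HH_\delta\nu^2-\Omega^2|x|^2>0$. From now on $\nu$ denotes this maximizer. By the implicit function theorem, $\nu$ and $\HH_\delta$ are smooth on $T^*\R^{m+1}$, and
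\begin{equation}\label{eq:env}
d^2\HH_\delta=d^2G|_{\nu\text{ fixed}}+aD\,(d\nu)^2.
\end{equation}

The main step is the following.

\begin{prop}\label{prop:jac}
The Hessian of $\HH_\delta$ in $(p,\omega)$ is positive definite. If $m$ is large enough, there is $N<\infty$, independent of $\delta$, with the following property. Let $Z_t$ and $P_t$ be the position and momentum parts of a square matrix solution of the linearized flow along an orbit of $\HH_\delta$, with $Z_t^TP_t$ symmetric. Then $(\det Z_t)^{1/N}$ is concave on every interval where $\det Z_t>0$.
\end{prop}

\subsection{Quadratic Hamiltonians}

We recall the Riccati calculus behind the curvature of Hamiltonian systems, see \cite{Lee13,Oht14}. The linearized flow along an orbit is generated by half the Hessian of the Hamiltonian. This is a time-dependent quadratic form
\[
\Q=\tfrac12P\cdot\sB P+P\cdot\sA z+\tfrac12z\cdot\sC z .
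\]
The symmetric matrix $S=P_tZ_t^{-1}$ solves $\dot S=-\sC-\sA^TS-S\sA-S\sB S$. Hence $f:=\frac d{dt}\log\det Z_t$ and $\Gamma:=-\dot f$ are given by
\begin{equation}\label{eq:gamma}
f=\tr(\sA+\sB S),\qquad\Gamma=\tr(\sB S\sB S)+\tr\big((2\sA\sB-\dot\sB)S\big)+\tr(\sB\sC-\dot\sA).
\end{equation}
We regard $f$ and $\Gamma$ as functions of $t$ and of an arbitrary symmetric matrix $S$. The concavity of $(\det Z_t)^{1/N}$ follows from the inequality $\Gamma\geq f^2/N$.

The next lemma is a Hamiltonian counterpart of Cheeger's deformation \cite{Che73}. It lets us add the square of a conserved quantity, with no bound on the size of its coefficient.

\begin{lemma}\label{lem:cheeger}
Let $\Q_0$ be a quadratic Hamiltonian with $\sB_0\geq0$, and let $\phi=\alpha_t\cdot P+\beta_t\cdot z$ be conserved by its flow. Let $\Q=\Q_0+\frac12\Lambda_t\phi^2$ with $\Lambda>0$. Then, for every $S$,
\[
\Gamma\geq\Gamma_0+\tfrac12(f-f_0)^2-\tfrac12(\dot\Lambda/\Lambda)^2 .
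\]
\end{lemma}

\begin{proof}
Conservation means that $\dot\alpha=\sA_0\alpha-\sB_0\beta$ and $\dot\beta=\sC_0\alpha-\sA_0^T\beta$. Put $\psi:=S\alpha+\beta$ and $\sigma:=\alpha\cdot\psi$, so that $f=f_0+\Lambda\sigma$. The Riccati equation of $\Q$ is that of $\Q_0$ with the extra term $-\Lambda\psi\psi^T$. Along its solutions,
\[
\dot f_0=-\Gamma_0-\Lambda\,\psi\cdot\sB_0\psi,\qquad\dot\psi=-\sA_0^T\psi-S\sB_0\psi-\Lambda\sigma\psi,\qquad\dot\sigma=-\psi\cdot\sB_0\psi-\Lambda\sigma^2.
\]
Therefore $\Gamma=\Gamma_0+2\Lambda\,\psi\cdot\sB_0\psi+(\Lambda\sigma)^2-\dot\Lambda\sigma$, and Young's inequality concludes the proof.
\end{proof}

\subsection{Concavity of the Jacobian}

We now prove Proposition~\ref{prop:jac}. In this subsection $c$ and $C$ are absolute constants: they do not depend on $m$, on $\delta$ or on the orbit.

\medskip
\emph{Step 1: normalization of the orbit.} The quantities $\HH_\delta$, $\omega$ and $x\wedge p$ are conserved, and hence so are $\Omega$ and $\ell$. For $s>0$, the maps
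\[
(x,y,p,\omega)\mapsto(x,y,sp,s\omega),\qquad(x,y,p,\omega)\mapsto(sx,s^2y,p,\omega/s)
\]
conjugate the flow of $\HH_\delta$, up to a constant change of speed, to the flows with parameters $(s\delta_1,\delta_2)$ and $(\delta_1/s,s^2\delta_2)$, respectively. So we may assume that $2\HH_\delta=\Omega=1$ on the orbit. By \eqref{eq:nu},
\begin{equation}\label{eq:level}
\nu^3=\nu|x|^2+\tfrac12\ell,\qquad|p|^2=1-\tfrac12\nu^4-\tfrac12\nu\ell,\qquad D=3\nu^2-|x|^2.
\end{equation}
Consequently
\begin{equation}\label{eq:bounds}
|x|\leq\nu\leq2^{1/4},\quad\ell\leq2\nu^3,\quad1-\tfrac32\nu^4\leq|p|^2\leq1-\tfrac12\nu^4,\quad2\nu^2\leq D\leq3\nu^2,\quad\tfrac12\leq a\leq1.
\end{equation}

The vectors $x$ and $p$ stay in a fixed oriented plane $\Pi\subset\R^m$. In this plane wedge products are scalars, and $\perp$ denotes rotation by $\pi/2$. Put $L:=x\wedge p$ and $g:=x\cdot p$. The partial derivatives of $\ell$ with respect to $L$ and $\Omega$ are the constants $\ell_1=L/\ell$ and $\ell_2=\delta_2^2/\ell$. They satisfy
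\[
|\ell_1|\leq1,\qquad0<\ell_2\leq\ell,\qquad\ell=\ell_1L+\ell_2.
\]
Hamilton's equations and \eqref{eq:level} give
\begin{equation}\label{eq:orbit}
\dot x=a\big(p+\tfrac12\nu\ell_1x^\perp\big),\quad\dot p=a\big(-\nu^2x+\tfrac12\nu\ell_1p^\perp\big),\quad\dot g=a\big(|p|^2-\nu^2|x|^2\big),\quad\dot\nu=\frac{2a\nu g}D.
\end{equation}

By invariance under the orthogonal group of $\Pi^\perp$, the form $\Q=\frac12d^2\HH_\delta$ is the direct sum of a form $\Q_\parallel$ on $T^*(\Pi\times\R)$ and of $m-2$ copies of a form $\Q_\perp$ on $T^*\R$. We estimate them separately.

\medskip
\emph{Step 2: the transverse directions.} We claim that
\begin{equation}\label{eq:perp}
\Gamma_\perp\geq c\,(f_\perp^2+\nu^{-2}).
\end{equation}
Let $\xi,\pi\in\R$ be the variations of $x,p$ along a unit vector of $\Pi^\perp$. They change $|x\wedge p|^2$ by $|\pi x-\xi p|^2$. Thus
\[
\Q_\perp=\frac a2\big(\pi^2+\nu^2\xi^2+\tau|\pi x-\xi p|^2\big),\qquad\tau:=\frac\nu{2\ell}.
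\]
Set
\[
b:=1+\tau|x|^2,\qquad\theta:=\frac{\tau\nu^2}b=\frac{\nu^3}{\nu^3+3\ell/2}\in\big[\tfrac14,1\big].
\]
In this step a prime denotes $a^{-1}\frac d{dt}$. The linearized equations are
\[
\xi'=b\pi-\tau g\xi,\qquad\pi'=\tau g\pi-(\nu^2+\tau|p|^2)\xi .
\]
By \eqref{eq:orbit}, we have $\tau'=2\tau g/D$, $b'/b=6\theta g/D$ and $a'/a=-4a\nu^4g/D$. Eliminating $\pi$, we obtain $\ddot\xi=a\lambda\dot\xi-a^2\kappa\xi$, where
\begin{align*}
\lambda&=\frac{b'}b+\frac{a'}a=\frac{2g}D\,(3\theta-2a\nu^4),\\
\kappa&=b(\nu^2+\tau|p|^2)-\tau^2g^2+(\tau g)'-\tau g\,\frac{b'}b
=\nu^2+\tau^2L^2+2\tau|p|^2+\frac{2\tau g^2}{bD}-\frac{2\tau^2g^2}b .
\end{align*}
Since $\tau g^2\leq(b-1)|p|^2$, it follows that
\[
\kappa\geq\nu^2+\frac{2\theta}{\nu^2}\Big(|p|^2+\frac{g^2}D\Big).
\]
By \eqref{eq:bounds}, $g^2/D^2\leq|p|^2/(4\nu^2)$. With $\zeta=\nu^4/2$ we also have $a^2\nu^4|p|^2\leq2\zeta(1-\zeta)/(1+\zeta)^2\leq\frac14$. Splitting $9\theta=4\theta+5\theta$ and using $D\geq2\nu^2$, we get
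\[
\frac{\lambda^2}4\leq\frac{g^2}{D^2}\big(9\theta+4a^2\nu^8\big)\leq\frac{2\theta g^2}{\nu^2D}+\frac{5\theta|p|^2}{4\nu^2}+\frac{\nu^2}4 .
\]
Therefore
\[
\kappa-\frac{\lambda^2}4\geq\frac34\nu^2+\frac{3|p|^2}{16\nu^2}\geq\frac3{16\nu^2}.
\]
Now $f_\perp=\dot\xi/\xi$, so $\Gamma_\perp=(f_\perp-a\lambda/2)^2+a^2(\kappa-\lambda^2/4)$. As $|\lambda|\leq C/\nu$, this proves \eqref{eq:perp}.

\medskip
\emph{Step 3: the Hessian in the remaining directions.} Let $\xi,\pi\in\Pi$ and $\upsilon,\varpi\in\R$ be the variations of $x,p,y,\omega$. The first variations of $\Omega$, $L$ and $\ell$ are
\[
w:=\Omega_\omega\varpi,\qquad\phi:=\xi\wedge p+x\wedge\pi,\qquad d\ell=\ell_1\phi+\ell_2w .
\]
Expanding $G$ to second order and using \eqref{eq:env}, we find
\begin{equation}\label{eq:par}
\Q_\parallel=\Q_0+\tfrac12\Lambda_1(\phi-Lw)^2+\tfrac12\Lambda_2\varpi^2,\qquad\Lambda_1=\frac{a\nu\delta_2^2}{2\ell^3},\quad\Lambda_2=a\nu\big(\nu^3+\tfrac12\ell_2\big)\Omega_{\omega\omega},
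\end{equation}
where $\Lambda_1,\Lambda_2>0$ and
\begin{equation}\label{eq:Q0}
\Q_0=\frac a2\Big[|\pi|^2+\nu^2\big(|\xi|^2+4w\,x\cdot\xi+|x|^2w^2\big)+\nu\big(w\,d\ell+\ell_1\,\xi\wedge\pi\big)+D(d\nu)^2\Big].
\end{equation}
Differentiating \eqref{eq:nu} gives
\begin{equation}\label{eq:dnu}
\begin{split}
D\,d\nu={}&2\nu(x\cdot\xi+|x|^2w)+\tfrac12(\ell w+d\ell)\\
&-a\nu^3\big[2p\cdot\pi+2\nu^2(x\cdot\xi+|x|^2w)+\nu(\ell w+d\ell)\big].
\end{split}
\end{equation}

We claim that
\begin{equation}\label{eq:ell}
\Q_0|_{\xi=0}\geq c\,(|\pi|^2+\nu^4w^2).
\end{equation}
For $\xi=0$, the inequality $|\nu w\ell_1\,x\wedge\pi|\leq\frac12(|\pi|^2+\nu^2|x|^2w^2)$ yields
\[
\tfrac2a\Q_0\geq\tfrac12|\pi|^2+\big(\tfrac12\nu^2|x|^2+\nu\ell_2\big)w^2+D(d\nu)^2 .
\]
If $\nu^4\geq\frac14$, then $\nu^3\leq\nu|x|^2+\frac12(|x|+\ell_2)$ forces $|x|^2+\ell_2\geq c$, and \eqref{eq:ell} follows. If $\nu^4<\frac14$, then \eqref{eq:dnu} reads $D\,d\nu=\vartheta w+O(\nu|\pi|)$, with
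\[
\vartheta\geq(1-2\nu^4)\big(2\nu|x|^2+\tfrac12(\ell+\ell_2)\big)\geq\tfrac12\nu^3.
\]
Hence $\nu^4w^2\leq C\big(|\pi|^2+D(d\nu)^2\big)$, and \eqref{eq:ell} follows again.

Together with $\Lambda_2>0$ and the formula for $\Q_\perp$, estimate \eqref{eq:ell} proves the first assertion of Proposition~\ref{prop:jac}.

\medskip
\emph{Step 4: a lower bound for $\Gamma_\parallel$.} Assume that $\omega\neq0$, so that $\Omega_\omega$ is a non-zero constant. We claim that
\begin{equation}\label{eq:parbound}
\Gamma_\parallel\geq c\,f_\parallel^2-C\nu^{-2}.
\end{equation}
Say that a function $F$ along the orbit has \emph{order} $j$ if $|F|\leq C\nu^j$ and $|\dot F|\leq C\nu^{j-1}$. Orders add under products, and order $j+1$ implies order $j$. By \eqref{eq:bounds} and \eqref{eq:orbit}, the orders are
\[
\begin{array}{c|ccccc}
\text{function}&1/D&a,\ p,\ \ell_1&\nu,\ x&D&\ell,\ \ell_2\\\hline
\text{order}&-2&0&1&2&3
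\end{array}
\]
Give the variables $\xi,\pi,w$ the weights $1,0,-2$. Counting orders and weights together, every term of $\phi$, $d\ell$ and $D\,d\nu$ has total at least $1$. So every term of \eqref{eq:Q0} has total at least $0$.

Fix a time $t_0$ and let $\nu_0:=\nu(t_0)$. We pass to the
\[
\text{positions }\Big(\frac\xi{\nu_0},\frac\upsilon{\Omega_\omega\nu_0^3}\Big),\qquad\text{momenta }(\pi,\nu_0^2w),\qquad\text{time }\frac t{\nu_0}.
\]
In these variables the flow is still generated by $\Q_0$, while $f_0$ and $\Gamma_0$ become $\nu_0f_0$ and $\nu_0^2\Gamma_0$. By the count above, the coefficients of $\Q_0$ and their time derivatives are bounded by $C$ at $t_0$. By \eqref{eq:ell}, $\sB_0\geq c\,\mathrm{id}$. Thus \eqref{eq:gamma} gives $\nu_0^2\Gamma_0\geq c|S|^2-C$ and $|\nu_0f_0|\leq C(1+|S|)$, where $S$ is expressed in the new variables. We conclude that
\[
\Gamma_0\geq c\,f_0^2-C\nu^{-2}.
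\]

The forms $\phi$ and $\varpi$ are the differentials of the first integrals $L$ and $\omega$, so they are conserved by $\Q_\parallel$. They Poisson commute, so they remain conserved when one or both of the squares in \eqref{eq:par} are removed. Moreover $|\dot\Lambda_i|\leq C\Lambda_i/\nu$, because $|\dot\nu|\leq1$. Two applications of Lemma~\ref{lem:cheeger} now give \eqref{eq:parbound}.

\medskip
\emph{Step 5: conclusion.} The matrices $\sA,\sB,\sC$ of $\Q$ are block diagonal. In \eqref{eq:gamma}, the off-diagonal blocks of $S$ enter only through $\tr(\sB S\sB S)=|\sB^{1/2}S\sB^{1/2}|^2$, and their contribution is non-negative. Let $f_1,\dots,f_{m-2}$ be the values of $f_\perp$ on the transverse diagonal entries of $S$. Then $f=f_\parallel+\sum_if_i$, and by \eqref{eq:perp} and \eqref{eq:parbound},
\[
\Gamma\geq c\Big(f_\parallel^2+\sum_if_i^2\Big)+\frac{c(m-2)-C}{\nu^2}.
\]
If $c(m-2)\geq C$, we obtain $\Gamma\geq f^2/N$ with $N:=(m-1)/c$. This inequality is invariant under the normalization of Step~1, and it extends to $\omega=0$ by continuity. Proposition~\ref{prop:jac} is proved.\qed

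\subsection{Proof of Theorem~\ref{thm:ex}}

We use the standard theory of optimal transport for Tonelli Lagrangians, in the following form.

\begin{theorem}[{\cite{BB07,FF10}, \cite[Chs.~7--11]{Vil09}}]\label{thm:tonelli}
Consider a smooth Hamiltonian on $T^*\R^n$ with positive definite fibre Hessian and complete flow, lying between $c|P|^2$ and $C(1+|P|^2)$. Let $\mu_0,\mu_1$ be compactly supported and absolutely continuous. Among the probability measures on curves $[0,1]\to\R^n$ with these endpoint marginals, one minimizes the expected action. It is concentrated on action minimizers, and its marginals $\mu_t=\rho_t\Leb^n$ are absolutely continuous. Its curves $t\mapsto T_t(z)$ are the projections of the orbits starting at $(z,d\psi(z))$, for a locally semiconvex function $\psi$.

Let $Z_t(z)$ be the position part of the linearized solution with initial data $(\mathrm{id},d^2\psi(z))$. For $\mu_0$-a.e.\ $z$, $\det Z_t(z)>0$ on $[0,1]$. For each $t$, the identity $\rho_0=(\rho_t\circ T_t)\det Z_t$ holds $\mu_0$-a.e.
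\end{theorem}

Let $m$ and $N$ be as in Proposition~\ref{prop:jac}. Let $\mu_0,\mu_1$ be absolutely continuous probability measures supported in a compact set $F\subset\R^{m+1}$. We take $\delta_1=\delta_2$ and call this number $\delta$.

\emph{Localization.} Fix a large $R$ and a cutoff $\chi(x)\in[0,1]$, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$. For $\delta\leq1/(2R)$ set
\[
\tilde\HH_\delta:=\chi\HH_\delta+\tfrac12(1-\chi)(|p|^2+\omega^2).
\]
Choosing $\nu=0$ and $\nu=1$ in $G$, and using $a,a\nu,a\nu^2\leq1$, we have
\[
\max\big\{|p|^2,\tfrac23\delta\omega^2\big\}\leq2\HH_\delta\leq|p|^2+\Omega^2|x|^2+\Omega(|x||p|+\delta\Omega).
\]
So Theorem~\ref{thm:tonelli} applies to $\tilde\HH_\delta$; its flow is complete because velocities are bounded on each energy level. Let $\mathcal A_\delta$ be its action and $\eta_\delta$ the minimizing measure on curves. The upper bound also gives
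\begin{equation}\label{eq:upper}
\tilde\HH_\delta(x,p,0)\leq|p|^2+1,\qquad\tilde\HH_\delta\leq C_R(1+|p|^2+\omega^2).
\end{equation}

If $R$ is large, all $\di$-geodesics between points of $F$ lie in $\{|x|<R\}$, where $\tilde\HH_\delta\geq\HH$. Hence the minimal action between two points of $F$ is at most $\frac12\di^2$, and
\begin{equation}\label{eq:cost}
\int\mathcal A_\delta\,d\eta_\delta\leq\tfrac12W_2^2(\mu_0,\mu_1).
\end{equation}
By the first bound in \eqref{eq:upper}, the Lagrangian is at least $\frac14|\dot x|^2-1$. So action minimizers with endpoints in $F$ satisfy $\int|\dot x|^2\leq4+2(\diam F)^2$. If $R$ was chosen large enough, they stay in $\{|x|<R\}$, and hence come from orbits of $\HH_\delta$. By the second bound in \eqref{eq:upper}, they are bounded in $H^1([0,1];\R^{m+1})$ uniformly in $\delta$.

\emph{The inequality for $\delta>0$.} By Proposition~\ref{prop:jac}, $(\det Z_t)^{1/N'}$ is concave for all $N'\geq N$. Hence the densities $\rho_t^\delta$ of the marginals $\mu_t^\delta$ of $\eta_\delta$ satisfy
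\[
\rho_t^\delta(\gamma_t)^{-1/N'}\geq(1-t)\rho_0(\gamma_0)^{-1/N'}+t\rho_1(\gamma_1)^{-1/N'}\qquad\text{for $\eta_\delta$-a.e.\ }\gamma .
\]
Integration gives \eqref{eq:renyi} for $\rho_t^\delta$. The same inequality gives $\rho_t^\delta(\gamma_t)\leq\max\{\rho_0(\gamma_0),\rho_1(\gamma_1)\}$, and so
\[
\mu_t^\delta(\rho_t^\delta>s)\leq\mu_0(\rho_0>s)+\mu_1(\rho_1>s)\qquad\text{for all }s>0.
\]
Thus the densities $\rho_t^\delta$ are uniformly integrable.

\emph{The limit.} By the $H^1$ bound, $\eta_\delta$ converges weakly to some $\eta$ on $C([0,1];\R^{m+1})$ along a sequence $\delta\to0$. The marginals of $\eta$ are absolutely continuous by uniform integrability. They satisfy \eqref{eq:renyi}, since $\int\rho^{1-1/N'}$ is weakly upper semicontinuous for measures supported in a fixed compact set.

It remains to see that $\eta$ is an optimal plan. The Legendre transform of $\HH$ is $\inf\{\frac12\|u\|^2:X_u(z)=\dot z\}$. So the sub-Finsler action of an $H^1$ curve is
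\[
\mathcal A(\gamma)=\sup_{P\in C([0,1];\R^{m+1})}\int_0^1\big(P_t\cdot\dot\gamma_t-\HH(\gamma_t,P_t)\big)\,dt .
\]
Suppose that curves $\gamma^\delta$ in $\{|x|\leq R\}$ converge to $\gamma$ uniformly and weakly in $H^1$. Testing with a fixed $P$ and using $\HH_\delta\to\HH$, we get $\mathcal A(\gamma)\leq\liminf\mathcal A_\delta(\gamma^\delta)$. Since $\mathcal A_\delta\geq-1$, Skorokhod's representation theorem, Fatou's lemma and \eqref{eq:cost} give
\[
\int\mathcal A\,d\eta\leq\tfrac12W_2^2(\mu_0,\mu_1).
\]
Finally, $\mathcal A(\gamma)\geq\frac12\di^2(\gamma_0,\gamma_1)$, with equality only for constant-speed minimizing curves. So $\eta$ is an optimal plan from $\mu_0$ to $\mu_1$, and $(\R^{m+1},\di,\Leb^{m+1})$ satisfies $\cd(0,N)$.\qed

\end{document}
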